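# Hysteretic nonequilibrium Ising–Bloch transition without intensity bistability or quintic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the parametrically driven *cubic* complex Ginzburg–Landau equation has a hysteretic Ising–Bloch transition: stable resting Ising walls and stable moving Bloch walls coexist over an interval of detunings and connect the same two homogeneous states. Previous accounts of this hysteresis in optical cavities relied on a quintic nonlinearity and an intensity-bistable background. For strong diffraction and nonlinear dispersion we find a tricritical point where the ratio of the latter to the former is $(3\pi^2-16)/(3\pi^2-24)$, and we obtain the hysteresis cycle near it in closed form. For large values of that ratio we show that the hysteresis is wide.

---

When an oscillatory medium is driven at twice its own frequency, it can lock to the drive with either of two opposite phases. In one dimension, regions that have made different choices are separated by domain walls. An Ising wall is odd about its center, where the field vanishes, and stays at rest. A Bloch wall avoids the zero of the field by turning around it in one of two senses, and in the absence of a free energy this chirality generally sets it in motion [1]. The passage from one to the other is the nonequilibrium Ising–Bloch transition (NIBT). Its onset, and the wall dynamics near it, have been analyzed in [2–4]. It has recently been extended to breathing cavity solitons [5].

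Esteban-Martín *et al.* [6] observed the NIBT in a photorefractive oscillator and found it to be hysteretic. Ising walls survived up to a detuning $\Delta_{\rm IB}$, and Bloch walls down to a smaller one, $\Delta_{\rm BI}$. They traced the effect to the coexistence of two background intensities, and proposed the model

$$\partial_tE=(1-i\Delta)E+\gamma E^*+(1+i\alpha)\partial_x^2E-(1+i\beta_3)|E|^2E-i\beta_5|E|^4E. \tag{1}$$

The closest later work is that of Taranenko *et al.* [7]. They integrated Eq. (1) numerically, found hysteresis when $\beta_5$ is large enough for the background to be multivalued, and described the NIBT of the cubic equation as not hysteretic.

Hysteretic front transitions are also known under an additional temporal or spatial modulation [8,9] and on lattices [10]. In the conservative limit of the cubic equation, Barashenkov, Woodford and Zemlyanaya [11] found numerically a family of stable traveling walls that contains both types. They also showed that weak linear damping removes all of them except the resting Ising wall.

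In this Letter we prove that hysteresis is already present for $\beta_5=0$, in the original equation of Coullet *et al.* [1]. We use the momentum balance argument of [11], now with gain, saturation and diffusion competing. The balance can be evaluated exactly at both types of wall, and so can its slope at the Bloch wall.

Our system is thus Eq. (1) with $\beta_5=0$. It has no intensity bistability. The state $E=0$ is unstable, and the other homogeneous steady states have intensities $I$ solving $\Phi(I)\equiv(1-I)^2+(\Delta+\beta_3I)^2=\gamma^2$. Their Jacobian determinant is $2I\Phi'(I)$, so only the larger root can be stable.

We call a wall stable if it attracts, up to a translation, all initial data close enough to it in $H^1$. We write

$$r=\frac{\beta_3}{\alpha},\qquad r_*=\frac{3\pi^2-16}{3\pi^2-24}\simeq2.426 .$$

Our results are the following three statements.

**(i)** *Let $\gamma=\beta_3/(2+r)$, with $r$ close to $r_*$, $\beta_3$ large and $\Delta/\gamma$ close to $-3$. There is an Ising wall, stable for $\Delta<\Delta_{\rm IB}$ and unstable for $\Delta>\Delta_{\rm IB}$, where $\Delta_{\rm IB}/\gamma=-3+O(\beta_3^{-2})$. The only other steadily traveling walls near it form a pair of Bloch walls of opposite chirality. They are labeled by a small $s>0$, which to leading order is the ratio of core to background intensity, and they obey*

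$$\frac{\Delta-\Delta_{\rm IB}}{4\gamma}=-b_1(r-r_c)\,s+b_2\,s^2+O(s^3). \tag{2}$$

*Here $r_c=r_*+O(\beta_3^{-2})$, and as $r\to r_*$, $\beta_3\to\infty$,*

$$b_1\to1-\frac8{\pi^2},\qquad b_2\to\frac{4\,[42\zeta(3)+4-5\pi^2]}{3\pi^2(\pi^2-8)}\simeq0.371. \tag{3}$$

*The Bloch walls are stable where $d\Delta/ds>0$ and unstable where $d\Delta/ds<0$. Hence the NIBT is supercritical for $r<r_c$ and hysteretic for $r>r_c$. In the latter case both types of wall are stable for $\Delta_{\rm BI}<\Delta<\Delta_{\rm IB}$, and the stable Bloch branch ends at a fold with*

$$\Delta_{\rm IB}-\Delta_{\rm BI}\simeq0.0966\,\gamma\,(r-r_c)^2,\qquad s_{\rm BI}\simeq0.255\,(r-r_c). \tag{4}$$

*The Bloch wall speed is $(4/\pi)\sqrt{2\alpha\gamma}\,s^{3/2}$, with relative error $O(|r-r_*|+s+\beta_3^{-2}/s)$.*

**(ii)** *Fix $\Lambda\in(1,2)$ and let $\gamma=(\Lambda-2/3)^2\beta_3/(\Lambda r^2)$. Take $r$ large and then $\beta_3$ large. Stable moving Bloch walls exist on an interval of detunings near $-\beta_3$. The Ising wall is stable on that interval and remains so up to $\Delta_{\rm IB}\simeq-\beta_3/\Lambda$.*

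**(iii)** *For every $r>r_*$, large $\beta_3$ and suitable $\gamma$, a stable Ising wall coexists, on an interval of detunings, with moving Bloch walls whose drift mode and continuous spectrum are damped.*

Statement (iii) is weaker than the other two, since it does not exclude an oscillatory instability of the Bloch wall. To prove the statements we first construct the walls, then evaluate their momentum balance, and finally determine their stability.

Let us begin by normalizing the background. We set $\varepsilon=2/\beta_3$, $d=r/2$ and $g=4\gamma/\beta_3$, and define $\mu$ and $k$ by

$$k^4=g^2\mu^2-4\varepsilon^2(\mu-1)^2,\qquad \Delta=-\beta_3\,\frac{4-k^2}{4\mu}. \tag{5}$$

We write $E=\psi/\sqrt\mu$ up to a constant phase, and measure time in units of $\varepsilon\mu$ and length in units of $\sqrt{\mu/d}$. Equation (1) becomes, without approximation,

$$\partial_t\psi=(\varepsilon d+i)\psi''+(\varepsilon+2i)(1-|\psi|^2)\psi+[k^2+2i\varepsilon(\mu-1)]\,{\rm Im}\,\psi .$$

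The backgrounds are $\psi=\pm1$, of intensity $|E|^2=1/\mu$. A detuning scan is a scan of $\mu$ at fixed $\varepsilon,d,g$, and $\Delta$ increases with $\mu$ when $\varepsilon$ is small.

With $\psi=u+iv$, $w=(u,v)$ and $J(a,b)=(b,-a)$, the equation reads

$$\partial_tw=J\nabla H+\varepsilon D,\qquad D=d\,w''+(1-|w|^2)w+\big(0,\,2(\mu-1)v\big), \tag{6}$$

where $H=\frac12\int[\,|w'|^2+(1-|w|^2)^2+k^2v^2]\,dx$. The momentum $P=\int vu'\,dx$ satisfies $J\nabla P=w'$. Brackets will denote the $L^2$ product, antilinear in its first entry, and $\|\cdot\|$ the corresponding norm.

For $\varepsilon=0$ there are two classical static solutions [12], which we call reference walls:

$$w_0=(\tanh x,\,0),\quad 0<k\le1;\qquad\quad w_0=(\tanh kx,\ C\,{\rm sech}\,kx),\quad 0<k<1 .$$

Here $C=\sqrt e$ and $e\equiv1-k^2$. We put $\xi=x$ for the first (Ising) and $\xi=kx$ for the second (Bloch). We also put $T=\tanh\xi$, $S={\rm sech}\,\xi$ and $\mathcal L=-\partial_\xi^2-2S^2$. The operator $\mathcal L$ has the single bound state $S$, with eigenvalue $-1$, and continuous spectrum $[0,\infty)$.

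Let $L$ be the Hessian of $H$ at $w_0$, acting on $\phi=(a,b)$. Its essential spectrum is $[k^2,\infty)$, and it has the following property:

$$\langle\nabla P,\phi\rangle=0\quad\Longrightarrow\quad\langle\phi,L\phi\rangle>0\ \text{ unless }\phi\propto w_0' . \tag{7}$$

For the Ising wall, $L={\rm diag}(L_+,L_-)$ with $L_+=\mathcal L+4T^2$ and $L_-=\mathcal L+k^2$. The spectrum of $L_+$ is $\{0,3\}\cup[4,\infty)$, with bound states $S^2$ and $ST$. The constraint in (7) means $\int b\,dT=0$. The Legendre inequality $\int(1-T^2)|b_T|^2dT\ge2\int|b|^2dT$ then gives

$$\langle b,\mathcal Lb\rangle\ge0\quad\text{for }b\perp S^2, \tag{8}$$

and (7) follows.

For the Bloch wall, which is known to minimize $H$ [13],

$$\langle\phi,L\phi\rangle=k^2\langle a,\mathcal La\rangle+k^2\langle b,(\mathcal L+1)b\rangle+4\|\rho\|^2,\qquad\rho=Ta+CSb. \tag{9}$$

By adding a multiple of $w_0'$ we can make $a\perp S$. All three terms are then nonnegative, and they vanish together only if $a=b=0$.

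We now construct the traveling walls $w(x-ct)$. Consider the system

$$\nabla H+c\nabla P-\varepsilon JD=\kappa w_0',\qquad\langle w_0',w-w_0\rangle=0,\qquad P(w)=p, \tag{10}$$

for $w\in w_0+H^2$ and real $c,\kappa$. Its linearization at a reference wall is Fredholm of index zero. It is also injective. Indeed, suppose $L\phi+c\nabla P=\kappa w_0'$ with $\phi\perp w_0',\nabla P$. Pairing with $w_0'$ gives $\kappa=0$, pairing with $\phi$ gives $\phi=0$ by (7), and then $c=0$. So (10) has a locally unique solution, analytic in $(p,k,d,\mu,\varepsilon)$.

Pairing (10) with $w'$ gives $\kappa\langle w_0',w'\rangle=-2\varepsilon M$, where

$$M=\mu p-N-dK,\qquad N=\int\Big(2u^2v+\tfrac23v^3\Big)u'\,dx,\qquad K=\int u''v'\,dx. \tag{11}$$

For $\varepsilon>0$, the walls of Eq. (6) near $w_0$ are therefore exactly the zeros of $M$.

Near the Ising wall, two symmetries restrict $M$. The first is $w(x)\to-w(-x)$, which reverses $c,p,\kappa$. The second is $v\to-v$, which reverses $c,p,\varepsilon$. By uniqueness, $M$ and $c$ are odd in $p$ and even in $\varepsilon$. Thus $p=0$ always gives an odd, resting wall, while $M/p$ and $c/p$ are analytic in $\varepsilon^2$ and in

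$$s=4p^2/\pi^2 .$$

At $k=1$, $p=\varepsilon=0$ one has $\partial_pw=(0,2S/\pi)$. The nearby walls with $p\neq0$ thus have $\min|w|^2=s[1+o(1)]$ and are of Bloch type.

Let us next evaluate the balance at $\varepsilon=0$. There $M=p\,[\mu-m(s,k)]$ with $m=(N+dK)/p$. Let $R=\int v^3u'\,dx$. Multiplying the first component of (10) by $v'$ and the second by $u'$, and integrating, we get

$$K-2p+3N-\tfrac43R+c\|v'\|^2=0,\qquad K-(2-k^2)p+N+\tfrac43R+c\|u'\|^2=0 .$$

Solving for $N$ and $K$ gives

$$m=\frac{k^2}2+d\Big(2-\frac{3k^2}2\Big)+\frac43(1-2d)\frac Rp+\frac c{2p}\Big[(1-3d)\|u'\|^2+(d-1)\|v'\|^2\Big]. \tag{12}$$

The reference Bloch wall has $c=0$, $p=\pi C/2$ and $R/p=3e/4$. It therefore lies at $s=e$, and

$$m(e,k)=\mu_B\equiv1+\tfrac12(d-1)k^2 . \tag{13}$$

At the Ising wall, $R/p\to0$, $\|v'\|\to0$ and $\|u'\|^2\to4/3$. Differentiating (10) in $p$ gives $c/p\to-1/\langle S^2,L_-^{-1}S^2\rangle$ for $k<1$. As in [11], we expand in $S$ and in the scattering states $(T-iq)\exp(iqx)$:

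$$\langle S^2,L_-^{-1}S^2\rangle=-\frac{\pi^2}{8e}+\frac\pi8\int_{-\infty}^\infty\frac{q^4\,dq}{(1+q^2)(k^2+q^2)\sinh^2(\pi q/2)}=-\frac{1+h}e .$$

The last step uses partial fractions and the function

$$h(k)=\frac{\pi k^2}8\int_{-\infty}^\infty\frac{q^2\,dq}{(k^2+q^2)\sinh^2(\pi q/2)}=\frac{k^3}4\Psi\Big(\frac k2\Big)-\frac{k(1+k)}2 . \tag{14}$$

Here $\Psi(x)=\sum_{n\ge0}(n+x)^{-2}$ is the trigamma function, so that $h(1)=\pi^2/8-1$. Equation (12) now yields

$$m(0,k)=\mu_I\equiv\mu_B+e\,\frac{(r-1)h-1/3}{1+h}, \tag{15}$$

which extends across $k=1$ by analyticity.

We also need the slope of $m$ at the Bloch wall. This requires solving $L\phi=-\dot c\,\nabla P$, where a dot denotes the derivative along the family of walls. Let $\nu=2/k$ and

$$\mathcal M\phi\equiv-k^{-2}L\phi=\big(-\mathcal La-\nu^2T\rho,\ -(\mathcal L+1)b-\nu^2CS\rho\big).$$

For a function $f$ and a constant $n$, define

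$$\begin{aligned}
\phi_1&=\Big((1+T^2)f-\tfrac12(1+k^2)Tf_\xi,\ \ CS\big(Tf-\tfrac12f_\xi\big)\Big),\\
\phi_2&=(S^2,\,-CST)\int_0^\xi S\,d\xi,\\
\phi_3&=\big(nST,\ C(n+\tfrac12k^2)S^2\big).
\end{aligned}$$

With $F=f_{\xi\xi}-\nu^2f$, direct differentiation gives

$$\begin{aligned}
\mathcal M\phi_1&=\Big([2-(2+k^2)S^2]F-\tfrac12(1+k^2)TF_\xi,\ \ CS\big[2TF-\tfrac12F_\xi\big]\Big),\\
\mathcal M\phi_2&=\big(-5S^3T,\ CS^2[3-5S^2]\big),\\
\mathcal M\phi_3&=\Big(ST[n(1-\nu^2)-2eS^2],\ \ CS^2\big[n(3-\nu^2)+\tfrac32k^2-2S^2\big]\Big).
\end{aligned}$$

Choose for $f$ the decaying solution of $F=ST$, and take $n=(k^4-k^2+2)/(4-2k^2)$. For $\phi=\phi_1-\phi_2+\phi_3$ the terms in $S^3T$ and $S^4$ cancel. What remains is proportional to $\nabla P=k(CST,S^2)$, with

$$\dot c=-\frac{4eC}{k(2-k^2)} .$$

By parity $\phi\perp w_0'$, so $\phi$ is tangent to the family (10).

The corresponding variations are $\dot p=\int Z\,d\xi$ and $\dot R=3e\int S^2Z\,d\xi$, where

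$$Z=CSTa+S^2b=C\Big[2STf-\tfrac12\big((1+k^2)S-k^2S^3\big)f_\xi+nS^2+\tfrac12k^2S^4\Big].$$

Put $Y_j=\int S^jf_\xi\,d\xi=j\int S^jTf\,d\xi$. Multiplying $F_\xi=2S^3-S$ by $S$ and by $S^3$ and integrating gives

$$(1-\nu^2)Y_1-2Y_3=\tfrac23,\qquad(9-\nu^2)Y_3-12Y_5=\tfrac45 .$$

A Fourier transform gives $Y_1=-y$, with

$$y(k)=\frac\pi2\int_{-\infty}^\infty\frac{q^2\,{\rm sech}^2(\pi q/2)}{q^2+4/k^2}\,dq=2-\frac2k\Psi\Big(\frac1k+\frac12\Big). \tag{16}$$

Define

$$z=2k^2-(2-k^2)y,\qquad A=2(k^4+4)-(2-k^2)^2y .$$

Both are positive, because dropping $q^2$ from the denominator in (16) shows that $y\le k^2/6$. In terms of them,

$$\dot p=\frac{CA}{4(2-k^2)},\qquad\dot R=\frac{eC\,(3A+8k^2+40+6z)}{16(2-k^2)} .$$

We insert these in the derivative of (12), using $\|u'\|^2=4k/3$, $\|v'\|^2=2ek/3$ and $p\,\partial_p=2s\,\partial_s$. The result is

$$\partial_sm(e,k)=\frac{4(3-k^2)-3(r-1)z}{3A}. \tag{17}$$

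There is an independent check at $k=1$, where the two reference walls merge. There $y=10-\pi^2$, $z=\pi^2-8$ and $A=\pi^2$. Both (17) and the secant slope $(\mu_B-\mu_I)/e$ given by (15) reduce to

$$\partial_sm(0,1)=-\Big(1-\frac8{\pi^2}\Big)(r-r_*). \tag{18}$$

We turn to stability. Fix a reference wall and values $d\ge1$, $\mu<2$. Let $\mathcal A$ be the comoving linearization of (6) about a nearby wall, with nearby parameters and small $\varepsilon>0$. Since (6) is a semilinear parabolic system, the wall is stable if zero is a simple eigenvalue of $\mathcal A$ and the rest of the spectrum has negative real part, bounded away from zero. It is unstable if there is a positive eigenvalue [14].

At infinity the Fourier symbol of $\mathcal A$ has trace $2\varepsilon(\mu-2-dq^2)<0$ and determinant $(q^2+k^2)(q^2+4)[1+O(\varepsilon^2)]>0$. The continuous spectrum is therefore damped, and only eigenvalues matter.

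Consider first those near zero. At the reference wall $JLw_0'=0$ and $JL\,\partial_pw=-(\partial_pc)\,w_0'$. Moreover $\langle J\partial_pw,w_0'\rangle=1$. Hence these two vectors span an invariant plane, with invariant complement

$$X=\{\phi:\ \phi\perp Jw_0',\ \phi\perp J\partial_pw\}.$$

By (7), and because its essential spectrum is positive, $L$ is coercive on $X$ in the $H^1$ norm. So zero is an isolated eigenvalue of $JL$ of algebraic multiplicity two. As $\mathcal A-JL$ is small from $H^2$ to $L^2$, the operator $\mathcal A$ has exactly two eigenvalues in a fixed small disk $|\lambda|<\lambda_0$. One is zero, with eigenvector $w'$. The other is the real drift eigenvalue $\lambda_1$.

To find its sign we differentiate (10) in $p$ at a zero of $M$:

$$\mathcal A\,\partial_pw+(\partial_pc)\,w'=-\frac{2\varepsilon\,\partial_pM}{\langle w_0',w'\rangle}\,Jw_0' .$$

Let $\ell$ be the spectral projection for the disk, followed by the linear form on its range that annihilates $w'$. Then $\ell\mathcal A=\lambda_1\ell$. We can normalize $\ell$ continuously so that at the reference wall $\ell=\langle\nabla P,\cdot\rangle$, where $\ell(\partial_pw)=1$ and $\ell(Jw_0')=-\|w_0'\|^2$. Applying $\ell$ gives

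$$\lambda_1=2\varepsilon\,\partial_pM\,[1+o(1)]. \tag{19}$$

Here $o(1)$ tends to zero as the reference wall is approached.

For the remaining eigenvalues we introduce

$$\Omega={\rm Im}\langle a,b\rangle,\qquad W={\rm Im}\langle a',b'\rangle,\qquad G={\rm Im}\langle a,(\mu-2|w|^2)b\rangle-dW .$$

The conservative part of $\mathcal A$ preserves $\Omega$. The linearization of $D$ is $d\,\partial_x^2$ plus a real matrix of trace $2\mu-4|w|^2$. Hence every eigenfunction of $\mathcal A$ obeys the exact identity

$$\Omega\,{\rm Re}\,\lambda=\varepsilon G. \tag{20}$$

We call an $L^2$ eigenfunction of $JL$ with eigenvalue $i\omega$, $\omega>0$, an internal mode, whether or not it is embedded in the continuum. We claim the following criterion:

*If $G<0$ for every internal mode of the reference wall, then all sufficiently close walls with $\varepsilon>0$ have no eigenvalue with ${\rm Re}\,\lambda\ge0$ and $|\lambda|\ge\lambda_0$.*

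Suppose the contrary, along a sequence of walls approaching the reference wall. Normalize the eigenfunctions $\phi_j$ in $H^1$ and take $\omega={\rm Im}\,\lambda\ge0$. Then

$$\lambda\phi_j=JL\phi_j+o(1)\quad\text{in }H^{-1}. \tag{21}$$

Pairing (21) with $Jw_0'$, and then with $J\partial_pw$, shows that $\phi_j$ approaches $X$. Pairing it with $J\phi_j$ and using coercivity gives

$$2\omega\Omega=\langle\phi_j,L\phi_j\rangle+o(1)\ge c_0>0,\qquad\Omega\,{\rm Re}\,\lambda=o(1). \tag{22}$$

So $\Omega>0$, and (20) implies $G\ge0$. After passing to a subsequence there are two cases.

If $\omega\to\infty$, pairing (21) with $\phi_j$ gives $\omega\|\phi_j\|^2=2W+O(\|\phi_j\|^2)+o(1)$. Thus $\|\phi_j\|\to0$. Since $\|\phi_j\|^2\ge2\Omega$, we also get $2W\ge c_0+o(1)$. Then $G=-dW+o(1)<0$, a contradiction.

If $\omega$ converges, (22) shows that $\lambda\to i\omega\ne0$. Write $\phi_j=\phi+(a_j,b_j)$, where $\phi$ is the weak limit, which is either zero or an internal mode. The localized coefficients of $L$ act compactly, so (21) gives $(k^2-\partial_x^2)b_j=i\omega a_j+o(1)$. With a unitary Fourier transform,

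$$G(\phi_j)=G(\phi)-\omega\int\frac{2-\mu+dq^2}{k^2+q^2}\,|\hat a_j|^2\,dq+o(1).$$

Now $G(\phi_j)\ge0$ forces $\phi=0$ and $\|a_j\|\to0$. Hence $\Omega\to0$, which contradicts (22). The criterion is proved.

Let us verify it for the Ising wall, for every $0<k\le1$. With $b=i\tilde b$, an internal mode solves

$$L_+a=\omega\tilde b,\qquad L_-\tilde b=\omega a .$$

It has $\tilde b\perp S^2$ and $\Omega>0$, and we may take it real and of definite parity.

There is no such mode with $\omega\ge2k$. In that range the only decaying behavior at $+\infty$ is $\exp(-\sigma x)$, with $(4-\sigma^2)(k^2-\sigma^2)=\omega^2$ and $\sigma^2>4$. We can therefore take $a>0>\tilde b$ for large $x$. The function $b_0=(k+T)\exp(-kx)$ is positive for $x\ge0$ and solves $L_-b_0=0$. We have

$$\big[S^4(a/S^2)'\big]'=-\omega S^2\tilde b,\qquad\big[b_0^2(\tilde b/b_0)'\big]'=-\omega b_0a .$$

Integrating from $+\infty$, both $a/S^2$ and $-\tilde b/b_0$ grow as $x$ decreases, so the signs persist down to $x=0$. Then $a(0)>0$ and $a'(0)<0$, which is incompatible with either parity.

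For $\omega<2k$ we use the form $B(f)=\langle f,L_-f\rangle-\omega^2\langle f,L_+^{-1}f\rangle$ on $f\perp S^2$, which corresponds to the Rayleigh quotient of [11]. It has $\tilde b$ in its kernel. By (8), $B(f)\ge(k^2-\omega^2/4)\|f\|^2$ if also $f\perp ST$. So $\tilde b$ is odd, and on odd functions $B$ is nonnegative with kernel spanned by $\tilde b$.

On the half line the Dirichlet Green function of $L_+$ is positive, so replacing $\tilde b$ by ${\rm sgn}(x)|\tilde b|$ cannot increase $B$. Hence $\tilde b$ has one sign for $x>0$, and $a=\omega L_+^{-1}\tilde b$ has the same sign. Using (8) once more,

$$G=(\mu-2)\Omega-2(d-1)\langle a,S^2\tilde b\rangle-\frac d\omega\Big(\|\mathcal L\tilde b\|^2+k^2\langle\tilde b,\mathcal L\tilde b\rangle\Big)<0 .$$

The stability of all walls near a reference Ising wall, including weakly chiral Bloch walls, is thus decided by (19) alone.

We can now prove (i). For $k$ just below 1, the reference Bloch wall belongs, by uniqueness, to the family built around the Ising wall at $k=1$. If $m_2$ is the coefficient of $s^2$ in $m(s,1)$, Taylor's formula gives

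$$\partial_sm(e,k)-\frac{\mu_B-\mu_I}e=m_2\,e+O(e^2).$$

From (14) and (16), with $\Psi(1/2)=\pi^2/2$ and $\Psi'(1/2)=-14\zeta(3)$,

$$h=\frac{\pi^2-8}8-\frac{3\pi^2-14\zeta(3)-12}{16}\,e+O(e^2),\qquad z=\pi^2-8+\Big[\frac{3\pi^2}2-14\zeta(3)\Big]e+O(e^2).$$

At $r=r_*$, Eqs. (15) and (17) then give

$$m_2=\frac1{3\pi^2}\Big[4+\frac{64\,\partial_eh-8\,\partial_ez}{\pi^2-8}\Big]=\frac{4\,[42\zeta(3)+4-5\pi^2]}{3\pi^2(\pi^2-8)}>0 .$$

The choice of $\gamma$ in (i) means $g=2/(1+d)$. At $\varepsilon=0$ we have $\Delta/\gamma=1-4/k^2$, and the condition $M/p=0$ becomes

$$\tfrac12(1+d)k^2-m(s,k)=0 .$$

It holds at $s=0$, $k=1$ for every $r$. By (13) and (15), the derivative of its left side with respect to $k^2$ equals 1 there when $r=r_*$. The implicit function theorem thus solves $M/p=0$ for $\Delta/\gamma$ as an analytic function of $(s,r,\varepsilon^2)$. By (18), the coefficient of $s$ has a simple zero at some $r_c=r_*+O(\varepsilon^2)$. This proves (2) and (3), and the minimum of (2) gives (4).

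Since $M/p$ increases with $\Delta$, the derivative $\partial_pM$ has the sign of $\Delta-\Delta_{\rm IB}$ on the Ising wall and the sign of $-d\Delta/ds$ on the Bloch branch. Equation (19) gives the stated stabilities.

As for the speed, at $\varepsilon=0$ the ratio $c/p$ equals $e/(1+h)$ for $s=0$ and vanishes for $s=e$. Hence

$$c/p=(8/\pi^2)(e-s)+O(e^2+s^2+\varepsilon^2).$$

Along the branch $e=O(|r-r_*|s+s^2+\varepsilon^2)$, so $|c|\simeq(4/\pi)s^{3/2}$. The unit of velocity is $1/(\varepsilon\sqrt{\mu d})\simeq\sqrt{2\alpha\gamma}$, which completes the proof of (i).

For (ii) we must also verify the criterion at the reference Bloch wall when $k$ is small, $kd$ is bounded and $\mu\le3/2$. The constants below are independent of $k$ and of the mode. An internal mode satisfies $\langle\phi,L\phi\rangle=2\omega\Omega>0$. We first show that its frequency is at least of order $k$.

Adding a multiple of $w_0'$ changes neither $\langle\phi,L\phi\rangle$ nor $\Omega$, so for this step we may take $a\perp S$. On that subspace the form $\langle a,\mathcal La\rangle+\langle b,(\mathcal L+1)b\rangle+\|Ta+Sb\|^2$ is strictly positive and has essential spectrum $[1,\infty)$. It is therefore coercive, and it remains so when $Sb$ is replaced by $CSb$ with $C$ near 1. From (9) and $\Omega\le\|\rho\|\|\phi\|/C$,

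$$2\omega\Omega\ge c_1k^2\|\phi\|^2+3\|\rho\|^2\ge2c_2k\,\Omega ,$$

with $c_1,c_2>0$. That is, $\omega\ge c_2k$.

We return to the mode itself and show that $W\ge-O(k^2)\,\Omega$. With $\Sigma={\rm Im}\langle a,S^2b\rangle$, the two components of the mode equation give

$$\omega\|b\|^2=W+4\Omega-(4+2k^2)\Sigma,\qquad\omega\|a\|^2=W+k^2\Omega+(4-6k^2)\Sigma. \tag{23}$$

We may assume $W<0$. Eliminating $\Sigma$ then gives $\omega\|\phi\|^2\le5\Omega$ for small $k$. Together with (9) and $\omega\ge c_2k$, this yields

$$\|\phi'\|^2+4\|\rho\|^2\le2\omega\Omega+2k^2\|\phi\|^2=O(\omega\Omega).$$

Let $\phi_\parallel=\rho/|w_0|$ and $\phi_\perp$ be the components of $\phi$ along and across $w_0$. The phase $\vartheta$ of $w_0$ has $\vartheta'=O(k)$ and $\vartheta''=O(k^2)$. The preceding bounds imply

$$\|\phi_\parallel'\|^2=O(\omega\Omega),\qquad\|\phi_\parallel\|\,\|\phi\|=O(\Omega).$$

The mode equation makes the flux ${\rm Im}(\bar aa'+\bar bb')$ constant, hence zero. Rotating to the new components and using this fact,

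$$W={\rm Im}\langle\phi_\parallel',\phi_\perp'\rangle-{\rm Im}\langle\phi_\parallel,\vartheta'^2\phi_\perp\rangle .$$

The parallel component of the mode equation is $i\omega\phi_\parallel=-\phi_\perp''-2\vartheta'\phi_\parallel'+O(k^2)|\phi|$. Pairing it with $\phi_\parallel$ and completing the square,

$$W\ge\omega\|\phi_\parallel\|^2-O(k)\|\phi_\parallel\|\|\phi_\parallel'\|-O(k^2)\Omega\ \ge\ -O(k^2)\,\Omega .$$

Finally, (23) gives $\Sigma\le(W+4\Omega)/(4+2k^2)$. Therefore

$$G=(\mu-2)\Omega+2k^2\Sigma-dW\le[\mu-2+O(dk^2)]\,\Omega<0,$$

and the criterion holds.

With $\gamma$ as in (ii), at $\varepsilon=0$ we have $kd=(\Lambda-2/3)\sqrt{\mu/\Lambda}$. Since $h=k/2+O(k^2)$, Eq. (15) gives, as $r\to\infty$,

$$\mu-\mu_I\ \longrightarrow\ \mu-\tfrac23-\big(\Lambda-\tfrac23\big)\sqrt{\mu/\Lambda}.$$

The convergence is uniform, together with the first derivative, on $1/2\le\mu\le1+\Lambda/2$. The limit is negative for $\mu<\Lambda$ and has a simple zero at $\Lambda$. Fix $r$ large. By compactness of the interval, for small $\varepsilon$ the Ising wall is stable from $\mu=1/2$ up to a threshold near $\Lambda$, where $\lambda_1$ changes sign.

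The same scan meets the reference Bloch wall at the single solution of $\mu=1+(d-1)g\mu/2$, which tends to 1 as $r\to\infty$. There (17) tends to $1/2$. So $M=0$ can be solved for $p$ at all nearby $\mu$ and small $\varepsilon$, with $\partial_pM<0$, and these Bloch walls are stable. Since $\dot c\ne0$, at $\varepsilon=0$ they are at rest only when $s=e$, that is, only at that single value of $\mu$. On any nearby closed interval that avoids it, they keep moving for small $\varepsilon>0$. As $\Delta\simeq-\beta_3/\mu$, this proves (ii).

The same construction gives the walls of (iii) whenever $\mu_B<\mu_I$, $\partial_sm(e,k)>0$ and $\mu_B<2$, on choosing $g=k^2/\mu_B$. By (15) and (17), the first two conditions read

$$r_1(k)\equiv1+\frac1{3h}\ <\ r\ <\ r_2(k)\equiv1+\frac{4(3-k^2)}{3z}. \tag{24}$$

The third follows from $r<r_2$ and $z\ge5k^2/3$. The integrals (14) and (16) show that $h/k^2$ and $y/k^2$ decrease with $k$. Comparing with $k=1$ gives $z\le(\pi^2-8)k^2\le8h$, so $r_1<r_2$ for all $0<k<1$. Moreover $r_1$ decreases from $\infty$ to $r_*$ as $k$ goes from 0 to 1. Any $r>r_*$ therefore satisfies (24) for $k$ slightly above the root of $r_1(k)=r$. This proves (iii).

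In conclusion, neither a quintic nonlinearity nor an intensity-bistable background is needed for a hysteretic NIBT. The cubic equation has a tricritical point, beyond which a hysteresis cycle opens according to (2)–(4). For large $\beta_3/\alpha$, Bloch walls are already stable where the background is up to almost twice as intense as at the Ising threshold. Because stable walls persist under small changes of the coefficients, coexistence holds on an open set of parameters of Eq. (1), including small $\beta_5$ of either sign. We have not estimated how large $\beta_3$ must be, and the oscillatory stability of Bloch walls at intermediate $r$ remains open.

The cycle found here shares two features with the one measured in [6]: Ising walls occupy the side of lower detuning, and the Bloch branch ends at a nonzero speed. It differs in that both walls sit on the same background, whereas in that experiment they did not. Hysteresis and a velocity gap therefore do not by themselves reveal a bistable background, and a comparison of the background intensities, as made in [6], is needed to tell the two mechanisms apart.
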